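\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\QBAL}{\textsf{QBAL}}
\newcommand{\BLL}{\textsf{BLL}}
\newcommand{\LFPL}{\textsf{LFPL}}
\newcommand{\RRW}{\textsf{RRW}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nat}{\mathbf{N}}
\newcommand{\Wd}{\mathbf{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\lin}{\multimap}
\newcommand{\bang}[1]{{!}_{#1}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\letin}[2]{\mathsf{let}\,\tup{#1}{=}#2\ \mathsf{in}\ }
\newcommand{\rn}[1]{\mathsf{#1}}
\newcommand{\nat}{\mathsf{nat}}

\title{Bounded Linear Logic, by Counting Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

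\begin{document}
\maketitle

\begin{abstract}
Dal Lago and Hofmann proved that \QBAL, their extension of bounded linear
logic with quantifiers over resource variables, represents only polynomial
time functions. We give a short, self-contained proof of this theorem. Each
derivation is read as one fixed program, each formula as a function assigning
costs to programs, and each inference rule as an inequality between costs.
We also give short proofs of the embeddings of \LFPL\ and \RRW\ into \QBAL.
\end{abstract}

\section{Introduction}

Bounded linear logic (\BLL,~\cite{GSS}) is one of the oldest systems of
implicit computational complexity. Its modality $\bang{x<p}$ limits the number
of uses of a hypothesis to a polynomial $p$, and the functions it represents
are exactly the polynomial time ones. Dal Lago and Hofmann~\cite{DLH} added
weakening, constraints, and bounded quantifiers over resource variables. The
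resulting system, \QBAL, can host both Hofmann's \LFPL~\cite{Hof} and Leivant's
ramified recurrence \RRW~\cite{Lei}. Their main theorem says that this
flexibility is safe: \emph{a function on words that is representable in \QBAL\
can be computed in polynomial time.}

For \BLL, this was first proved by an analysis of cut-elimination~\cite{GSS},
and later by Hofmann and Scott through a realizability model~\cite{HS}. The
proof in~\cite{DLH} extends that model, and relies on~\cite{HS} for most of the
rules. It realizes a derivation by a different affine $\lambda$-term for each
valuation of the resource variables. Modalities become tuples of polynomial
length, valuations are encoded as terms, and quantifiers are handled by tables
with one entry for each admissible value. For every rule, one must construct
these terms, check that they realize the right function, and check that they
can be generated in polynomial time. More recently, Fukihara and
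Katsumata~\cite{FK} analysed cut-elimination in a logic covering a fragment of
\QBAL, and Dal Lago and Giusti~\cite{DLG} bounded reduction in a related
calculus without quantifiers. We know of no second proof for the whole system.

The proof given here needs none of these constructions:
\begin{itemize}
\item A derivation yields \emph{one} program, the same for all valuations.
  Subtyping and quantifiers leave no trace in it.
\item A formula is a function from programs to $\N\cup\{\infty\}$. Tensor and
  the modality are sums, implication is a difference, and the quantifiers are
  suprema and infima. Checking a rule means checking a numerical inequality.
\item Turing machines are dealt with once, in a standard lemma on the
  $\lambda$-calculus that does not mention the logic.
\end{itemize}
The route of~\cite{DLH} passes through the statement that every derivation
denotes a morphism of their model. That model is not used here. The role of the
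statement is played by Theorem~\ref{thm:main}, which likewise covers all
sequents, all constraint sets and all interpretations of the atoms. No lemma
of~\cite{DLH} or~\cite{HS} is assumed.

The ingredients have a history. Pairing programs with budgets is the
quantitative realizability of Dal Lago and Hofmann~\cite{DLHreal}, developed
further in~\cite{BT,Bru,Atk}. Our budgets are plain numbers and, like Brunel and
Terui~\cite{BT}, we keep denotations out of the model. Reading tensor as a sum
and implication as a difference goes back to Lawvere~\cite{Law}, and is how
Hofmann measures size in \LFPL~\cite{Hof} (see also~\cite{GH}). Polynomial
weights on derivations come from~\cite{GSS}. Closest to our treatment of the
modality is the model of $\lambda$-amor~\cite{RGGH}, which divides a potential
among the indices of a modality in order to bound cost annotations. Our
contribution is to combine these ideas into a direct proof for \QBAL.

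Here is the plan:
\begin{itemize}
\item Section~\ref{sec:syntax} presents \QBAL, with a program and a weight
  attached to each derivation, and corrects a misprint in one rule.
\item Section~\ref{sec:sem} explains how programs are run, and
  Section~\ref{sec:poly} proves soundness.
\item Section~\ref{sec:emb}, which is independent of the soundness proof,
  treats the two embeddings and completeness.
\end{itemize}

\section{Syntax}\label{sec:syntax}

\subsection{Resource Polynomials and Constraints}
A \emph{resource polynomial} is a finite sum of products of binomial
coefficients $\binom{x}{n}$, where $x$ is a resource variable and $n\in\N$. It
takes values in $\N$ and is nondecreasing in each variable. Resource polynomials
include constants and variables, and are closed under sums, products,
composition and bounded sums $\sum_{x<p}q$~\cite{GSS}.

A \emph{valuation} $\eta$ maps resource variables to $\N$, and $p(\eta)$ is the
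value of $p$ under it. A \emph{constraint set} $\cC$ is a finite set of
inequalities $p\le q$, with $p<q$ abbreviating $p+1\le q$. We write
$\eta\models\cC$ if $\eta$ satisfies them all, and $\cC\models\cD$ if every
solution of $\cC$ is a solution of $\cD$.

\subsection{Formulas}
Formulas are given by the grammar
\[
A::=\alpha(\vec p)\mid A\otimes A\mid A\lin A\mid\forall\alpha.A\mid
\bang{x<p}A\mid\forall\vec x{:}\cD.A\mid\exists\vec x{:}\cD.A ,
\]
where $x\notin\FV(p)$ in the modality. The last two quantifiers must be
\emph{bounded}: there are resource polynomials $\vec b$, not containing
$\vec x$, such that $\cD\models\vec x\le\vec b$.

An occurrence of a variable in a polynomial has a \emph{polarity}. It is
positive unless it lies in an odd number of the following places: the left of a
constraint, the left of $\lin$, the bound $p$ of a modality, the constraint set
of a universal quantifier. If the variables $\vec x$ occur only positively in
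$B$, then $A\{B/\alpha(\vec x)\}$ is the result of replacing each free
$\alpha(\vec p)$ in $A$ by $B\{\vec p/\vec x\}$. Substitutions always avoid
capture.

The \emph{subtyping} relation $\sqsubseteq_\cC$ is generated by the following
clauses, in which bound variables are chosen outside $\FV(\cC)$:
\[
\begin{array}{r@{\ \sqsubseteq_\cC\ }l@{\quad\text{if}\quad}l}
\alpha(\vec p)&\alpha(\vec q)&\cC\models\vec p\le\vec q;\\
A\otimes B&A'\otimes B'&A\sqsubseteq_\cC A'\text{ and }B\sqsubseteq_\cC B';\\
A\lin B&A'\lin B'&A'\sqsubseteq_\cC A\text{ and }B\sqsubseteq_\cC B';\\
\forall\alpha.A&\forall\alpha.A'&A\sqsubseteq_\cC A';\\
\bang{x<p}A&\bang{x<q}A'&\cC\models q\le p\text{ and }A\sqsubseteq_{\cC\cup\{x<q\}}A';\\
\forall\vec x{:}\cD.A&\forall\vec x{:}\cE.A'&\cC\cup\cE\models\cD\text{ and }A\sqsubseteq_{\cC\cup\cE}A';\\
\exists\vec x{:}\cD.A&\exists\vec x{:}\cE.A'&\cC\cup\cD\models\cE\text{ and }A\sqsubseteq_{\cC\cup\cD}A'.
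\end{array}
\]

\subsection{Rules}
Fix a word algebra, with unary constructors $c_1,\dots,c_d$ and a constant
$\varepsilon$. \emph{Programs} are untyped $\lambda$-terms extended with these
constructors and with tuples of length one or two:
\[
t::=z\mid\lambda z.t\mid t\,t\mid\tup{\vec t\,}\mid\letin{\vec z}{t}t\mid
c_i\mid\varepsilon .
\]
A tuple $\tup t$ of length one is called a \emph{box}.

Figure~\ref{fig:rules} lists the rules. A judgement
$z_1:A_1,\dots,z_n:A_n\vdash^\mu_\cC t:B$ consists of a \QBAL\ sequent
$A_1,\dots,A_n\vdash_\cC B$ decorated with a program $t$ and a resource
polynomial $\mu$, the \emph{weight}. The decorations impose no restriction:
every \QBAL\ proof acquires them by reading the rules downwards.

\begin{figure}[t]
\small
\begin{gather*}
\frac{A\sqsubseteq_\cC B}{z:A\vdash^0 z:B}\,\rn{A}\qquad
\frac{\Gamma\vdash^\mu s:A\quad\Delta,z:A\vdash^\nu t:B}
     {\Gamma,\Delta\vdash^{\mu+\nu}t[s/z]:B}\,\rn{U}\qquad
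\frac{\Gamma\vdash^\mu t:B}{\Gamma,z:A\vdash^\mu t:B}\,\rn{W}\\[6pt]
\frac{\Gamma,z:A\vdash^\mu t:B}
     {\Gamma\vdash^{\mu+1}\lambda z.t:A\lin B}\,\rn{R}_\lin\qquad
\frac{\Gamma\vdash^\mu s:A\quad\Delta,z':B\vdash^\nu t:E}
     {\Gamma,\Delta,z:A\lin B\vdash^{\mu+\nu}t[zs/z']:E}\,\rn{L}_\lin\\[6pt]
\frac{\Gamma\vdash^\mu s:A\quad\Delta\vdash^\nu t:B}
     {\Gamma,\Delta\vdash^{\mu+\nu}\tup{s,t}:A\otimes B}\,\rn{R}_\otimes\qquad
\frac{\Gamma,z_1:A,z_2:B\vdash^\mu t:E}
     {\Gamma,z:A\otimes B\vdash^{\mu+1}\letin{z_1,z_2}{z}t:E}\,\rn{L}_\otimes\\[6pt]
\frac{\Gamma,z_1:\bang{x<p}A,\ z_2:\bang{y<q}A\{p+y/x\}\vdash^\mu t:B\qquad\cC\models p+q\le r}
     {\Gamma,z:\bang{x<r}A\vdash^{\mu+1}\letin{z'}{z}t[\tup{z'}/z_1,\tup{z'}/z_2]:B}\,\rn{X}\\[6pt]
\frac{\Gamma,z':A\{0/x\}\vdash^\mu t:B\qquad\cC\models 1\le r}
     {\Gamma,z:\bang{x<r}A\vdash^{\mu+1}\letin{z'}{z}t:B}\,\rn{D}_!\\[6pt]
\frac{\Gamma,z_1:\bang{y<p}\bang{y'<q(y)}A\{\hat q(y)+y'/x\}\vdash^\mu t:B\qquad\cC\models\hat q(p)\le r}
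     {\Gamma,z:\bang{x<r}A\vdash^{\mu+1}\letin{z'}{z}t[\tup{\tup{z'}}/z_1]:B}\,\rn{N}_!\\[6pt]
\frac{z'_1:A_1,\dots,z'_n:A_n\vdash^\mu_\cD t:B\qquad
      \cC\cup\{x<p\}\models\cD\qquad x\notin\FV(\cC)\qquad\cC\models p\le q_j\ (j\le n)}
     {z_1:\bang{x<q_1}A_1,\dots,z_n:\bang{x<q_n}A_n\vdash^{n+\sum_{x<p}\mu}
      \letin{z'_1}{z_1}\cdots\letin{z'_n}{z_n}\tup t:\bang{x<p}B}\,\rn{P}_!\\[6pt]
\frac{\Gamma\vdash^\mu t:A\quad\alpha\notin\FV(\Gamma)}
     {\Gamma\vdash^\mu t:\forall\alpha.A}\,\rn{R}_{\forall\alpha}\qquad
\frac{\Gamma,z:A\{B/\alpha(\vec x)\}\vdash^\mu t:E}
     {\Gamma,z:\forall\alpha.A\vdash^\mu t:E}\,\rn{L}_{\forall\alpha}\\[6pt]
\frac{\Gamma\vdash^\mu_{\cC\cup\cD}t:A\quad\vec x\notin\FV(\Gamma,\cC)}
     {\Gamma\vdash^{\mu\{\vec b/\vec x\}}t:\forall\vec x{:}\cD.A}\,\rn{R}_{\forall x}\qquad
\frac{\Gamma,z:A\{\vec p/\vec x\}\vdash^\mu t:E\quad\cC\models\cD\{\vec p/\vec x\}}
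     {\Gamma,z:\forall\vec x{:}\cD.A\vdash^\mu t:E}\,\rn{L}_{\forall x}\\[6pt]
\frac{\Gamma\vdash^\mu t:A\{\vec p/\vec x\}\quad\cC\models\cD\{\vec p/\vec x\}}
     {\Gamma\vdash^\mu t:\exists\vec x{:}\cD.A}\,\rn{R}_{\exists x}\qquad
\frac{\Gamma,z:A\vdash^\mu_{\cC\cup\cD}t:E\quad\vec x\notin\FV(\Gamma,E,\cC)}
     {\Gamma,z:\exists\vec x{:}\cD.A\vdash^{\mu\{\vec b/\vec x\}}t:E}\,\rn{L}_{\exists x}
\end{gather*}
\caption{\QBAL\ with programs and weights. A turnstile without subscript carries
the constraint set $\cC$. The variables $y,y'$ are fresh,
$\hat q(y)=\sum_{i<y}q(i)$, and $\vec b$ are the bounds of the quantifier.}
\label{fig:rules}
\end{figure}

Deleting from a proof all polynomials, modalities and first order quantifiers
leaves a proof of second order intuitionistic logic, that is, a term of
System~F with pairs. We call this term the \emph{skeleton} of the proof.

\subsection{Programming in \QBAL}
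Words of length at most $p$ have the type
\[
\Wd_p=\forall\alpha.\underbrace{S\lin\cdots\lin S}_{d}\lin\alpha(0)\lin\alpha(p),
\qquad\text{where } S=\bang{y<p}(\alpha(y)\lin\alpha(y+1)).
\]
For $d=1$ we write $\Nat_p$. Unfolding the definition shows that
$\Wd_p\sqsubseteq_\cC\Wd_q$ whenever $\cC\models p\le q$. The soundness proof
does not use the next lemma.

\begin{lem}[Basic Programs]\label{lem:prog}
The following are derivable, with skeletons independent of $\cC$ and of the
polynomials involved.
\begin{enumerate}
\item Constructors: $\vdash_\cC\Wd_0$ for $\varepsilon$, and
  $\Wd_p\vdash_\cC\Wd_{p+1}$ for each $c_i$.
\item Iteration: $\Gamma,\Wd_p\vdash_\cC A(p)$, given $\Gamma\vdash_\cC A(0)$
  and $d$ proofs of $A(y)\vdash_{\cC\cup\{y<p\}}A(y+1)$, where
  $y\notin\FV(\cC,p)$ occurs only positively in $A(y)$.
\item Duplication: $\Wd_p\vdash_\cC\Wd_p\otimes\Wd_p$.
\end{enumerate}
\end{lem}
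\begin{proof}
(1) For $\varepsilon$, weaken the $d$ step hypotheses. For $c_i$, use $\rn X$
and $\rn D_!$ to split $\alpha(p)\lin\alpha(p+1)$ off the $i$th step hypothesis.
Pass the remaining hypotheses to $\Wd_p$, using $\rn A$, and apply the detached
implication to the result. (2) Apply $\rn R_\lin$ and $\rn P_!$ to the $d$ steps,
and instantiate $\alpha$ with $A$. (3) Iterate the constructors on both
components of $A(y)=\Wd_y\otimes\Wd_y$.
\end{proof}

\subsection{Dereliction at 1 is Unsound}
Rule $\rn D_!$ is printed in~\cite{DLH} with $A\{1/x\}$. This is a misprint for
the $A\{0/x\}$ of \BLL, since the indices $x<r$ start at $0$. The correction is
necessary. Rules $\rn A$, $\rn R_\lin$ and $\rn P_!$ give the identity the type
$\bang{x<1}(\Nat_x\lin\Nat_0)$, so the printed rule would give it the type
$\Nat_1\lin\Nat_0$. The successor would then have type $\Nat_0\lin\Nat_0$. By
iteration so would doubling, and a second iteration would represent
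$n\mapsto2^n$.

\section{Set-Theoretic and Operational Semantics}\label{sec:sem}

As in~\cite{DLH}, a proof denotes what its skeleton denotes in a set-theoretic
model of System~F (taken in a constructive universe, or in partial equivalence
relations). A proof $\pi$ of $\Wd_{p_1},\dots,\Wd_{p_n}\vdash_\cC\Wd_q$
\emph{represents} the following function $f_\pi$ on words: apply the denotation
of $\pi$ to the Church encodings of the arguments, instantiate the result at
the set of words, and apply it to $c_1,\dots,c_d,\varepsilon$.

Closed programs are evaluated by weak head reduction. This is the deterministic
relation given by
\[
(\lambda z.s)\,u\to s[u/z],\qquad
\letin{\vec z}{\tup{\vec u}}s\to s[\vec u/\vec z],
\]
and closed under the contexts $[\,]\,u$ and $\letin{\vec z}{[\,]}s$. To
\emph{run} a closed program, reduce it. On reaching $c_i\,u$, print $c_i$ and
continue with $u$; on reaching $\varepsilon$, halt. Let $T(t)$ be the number of
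reduction and printing steps in the run of $t$, with $T(t)=\infty$ if the run
never reaches $\varepsilon$.

A word $w=c_{i_1}(\cdots(c_{i_l}\varepsilon))$ is passed to a program as
\[
\widehat w=\lambda f_1\dots f_d\,z.\ \letin{g_1}{f_1}\cdots\letin{g_d}{f_d}
g_{i_1}(\cdots(g_{i_l}z)).
\]
For a proof $\pi$ as above, with program $t$, put
\[
t_{\vec w}=t[\widehat w_1/z_1,\dots,\widehat w_n/z_n]\,
\tup{c_1}\cdots\tup{c_d}\,\varepsilon .
\]
The two lemmas of this section are standard and do not involve resource bounds.

\begin{lem}[Correctness]\label{lem:correct}
If $T(t_{\vec w})<\infty$, the run of $t_{\vec w}$ prints $f_\pi(\vec w)$.
\end{lem}
\begin{proof}
Erase boxes, replacing $\tup s$ by $s$ and $\letin{z}{s}s'$ by $s'[s/z]$.
Replace the binary $\mathsf{let}$ by substitution of the two projections. By
Figure~\ref{fig:rules}, $t$ erases to the skeleton of $\pi$ without its type
annotations, and $\widehat w$ erases to the Church encoding of $w$. So
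$t_{\vec w}$ erases to the type-free form of the System~F term that defines
$f_\pi(\vec w)$. Each step $\to$ erases to a sequence of reductions, so this
type-free term reduces to the printed word. Such reductions lift to the typed
term, by first contracting the type redexes, and they preserve its denotation.
\end{proof}

\begin{lem}[Implementation]\label{lem:machine}
There is a Turing machine that runs any closed program $t$ with $T(t)<\infty$
in time polynomial in $|t|+T(t)$.
\end{lem}
\begin{proof}
We use Krivine's machine~\cite{Kri}, with the usual count of its transitions
(cf.~\cite{ABM}). A closure is a pair of pointers, one to a subterm of $t$ and
one to a linked list binding variables to closures. A state is a closure and a
stack of pending arguments and $\mathsf{let}$s, each with its list. At an
application or a $\mathsf{let}$, the machine \emph{pushes} and moves to the
subterm in head position. At a variable, it \emph{jumps} to the closure bound to
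it. Neither move changes the program represented. Every other transition is one
step of the run: an abstraction or a tuple meets the top of the stack and a list
is extended, or a constructor is printed.

A push leads to a smaller subterm, a jump leads to a list created earlier, and
each step of the run creates at most one new list. Hence at most
$(T(t)+1)(|t|+1)$ pushes and jumps occur in a row. The total number of
transitions is therefore polynomial. Each one allocates $O(1)$ pointers and
takes time polynomial in the size of the store.
\end{proof}

\section{\QBAL\ and Polynomial Time}\label{sec:poly}

It remains to bound $T(t_{\vec w})$. We compute in $\N_\infty=\N\cup\{\infty\}$,
with $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

\subsection{Cost Functions}

\begin{defi}[Cost Functions]
A \emph{cost function} is a map $F$ from closed programs to $\N_\infty$ such
that
\begin{equation}\label{eq:step}
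F(t)\le k+F(t')\quad\text{whenever }t\to^k t'.
\end{equation}
A \emph{family} is a collection $(F_{\vec\imath})_{\vec\imath\in\N^n}$ of cost
functions that is pointwise nonincreasing in each index. An \emph{environment}
is a valuation that also assigns to each atom a family of the same arity.
\end{defi}

The guiding example of a cost function is the running time $T$.

\begin{defi}[Costs of Formulas]\label{def:cost}
For an environment $\eta$, define $A_\eta$ by induction on $A$:
\begin{align*}
\alpha(\vec p)_\eta(t)&=\eta(\alpha)_{\vec p(\eta)}(t),\\
(A\lin B)_\eta(t)&=\min\{m\in\N_\infty: B_\eta(tu)\le m+A_\eta(u)
  \text{ for all closed }u\},\\
(A\otimes B)_\eta(t)&=k+A_\eta(u)+B_\eta(v)
  \qquad\text{if }t\to^k\tup{u,v},\\
(\bang{x<p}A)_\eta(t)&=k+\textstyle\sum_{i<p(\eta)}A_{\eta[x\mapsto i]}(u)
  \qquad\text{if }t\to^k\tup u,\\
(\forall\alpha.A)_\eta(t)&=\sup\{A_{\eta[\alpha\mapsto F]}(t):F\text{ a family}\},\\
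(\forall\vec x{:}\cD.A)_\eta(t)&=\sup\{A_{\eta'}(t):
  \eta'=\eta[\vec x\mapsto\vec\imath\,]\models\cD\},\\
(\exists\vec x{:}\cD.A)_\eta(t)&=\inf\{A_{\eta'}(t):
  \eta'=\eta[\vec x\mapsto\vec\imath\,]\models\cD\}.
\end{align*}
In the third and fourth clauses, the value is $\infty$ if $t$ does not reduce to
a tuple of the indicated length.
\end{defi}

Thus the work of reaching a box is paid for once, and its content is paid for
once per index.

\begin{lem}[Basic Properties]\label{lem:basic}\leavevmode
\begin{enumerate}
\item $A_\eta$ is a cost function.
\item If $x$ occurs only positively (negatively) in $A$, then $A_\eta$ is
  nonincreasing (nondecreasing) in $\eta(x)$.
\item If $A\sqsubseteq_\cC B$ and $\eta\models\cC$, then $B_\eta\le A_\eta$.
\item $A_\eta$ depends only on the free variables and atoms of $A$. Moreover,
  \[
  A\{\vec p/\vec x\}_\eta=A_{\eta[\vec x\mapsto\vec p(\eta)]},\qquad
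  A\{B/\alpha(\vec x)\}_\eta=A_{\eta[\alpha\mapsto F]},
  \]
  where $F$ is the family $F_{\vec\imath}=B_{\eta[\vec x\mapsto\vec\imath\,]}$.
\end{enumerate}
\end{lem}
\begin{proof}
Each claim is an induction on $A$.

(1) Property~\eqref{eq:step} is preserved by suprema and infima. For $\otimes$
and $!$ it holds because reduction is deterministic and tuples are irreducible.
For $\lin$ it holds because $t\to^kt'$ implies $tu\to^kt'u$.

(2) and (3). Each clause of Definition~\ref{def:cost} is nondecreasing in the
costs of its subformulas, except that $\lin$ is nonincreasing on the left.
Raising the arguments of an atom lowers its cost. Raising the bound of a
modality adds terms to the sum. Enlarging the solution set of $\cD$ raises the
supremum and lowers the infimum. These are exactly the variances in the
definitions of polarity and subtyping. In the last three subtyping clauses, the
added constraints describe the smaller of the two index sets, which is where the
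induction hypothesis is needed.

(4) $F$ is a family by (1) and (2). The claims are immediate for atoms and pass
through the other clauses.
\end{proof}

\subsection{The Weight Bounds the Cost}

\begin{thm}\label{thm:main}
If $z_1:A_1,\dots,z_n:A_n\vdash^\mu_\cC t:B$ is derivable, then for every
environment $\eta\models\cC$ and all closed programs $v_1,\dots,v_n$,
\[
B_\eta(t[\vec v/\vec z])\le\mu(\eta)+\sum_{j=1}^n(A_j)_\eta(v_j).
\]
\end{thm}
\begin{proof}
We argue by induction on the derivation, in the notation of
Figure~\ref{fig:rules}. We may assume that the right-hand side is finite. The
substitution of closed programs for the hypotheses in $\Gamma$ and $\Delta$ is
left implicit, and $\Gamma_\eta,\Delta_\eta$ stand for the total costs of these
programs. The program substituted for a principal hypothesis $z$ is called $v$.
Lemma~\ref{lem:basic}(4) is used without mention.

\smallskip\noindent\emph{Cases $\rn A$, $\rn W$, $\rn R_\otimes$.}
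The first is Lemma~\ref{lem:basic}(3), the second is immediate, and for the
third we add the two induction hypotheses.

\smallskip\noindent\emph{Cases $\rn U$, $\rn L_\lin$.}
The first premise gives $A_\eta(s)\le\mu(\eta)+\Gamma_\eta$. For $\rn U$,
substitute $s$ in the second premise. For $\rn L_\lin$, substitute $vs$ and use
$B_\eta(vs)\le(A\lin B)_\eta(v)+A_\eta(s)$.

\smallskip\noindent\emph{Case $\rn R_\lin$.}
For every closed $u$, property~\eqref{eq:step} gives
\[
B_\eta((\lambda z.t)u)\le1+B_\eta(t[u/z])\le1+\mu(\eta)+\Gamma_\eta+A_\eta(u).
\]

\noindent\emph{Cases $\rn L_\otimes$, $\rn X$, $\rn D_!$, $\rn N_!$.}
Since $v$ has finite cost, it reduces to a tuple, say in $k$ steps. In $k+1$
steps the program of the conclusion then becomes an instance of the program of
the premise. By~\eqref{eq:step}, it suffices to show that the new hypotheses of
this instance cost at most the cost of $v$ minus $k$. For $\rn L_\otimes$ this
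holds with equality. In the other cases $v\to^k\tup u$, and the new hypotheses
receive $\tup u,\tup u$, or $u$, or $\tup{\tup u}$. Put
$e_i=A_{\eta[x\mapsto i]}(u)$. With all polynomials evaluated at $\eta$, the
three costs are
\[
\sum_{i<p}e_i+\sum_{j<q}e_{p+j},\qquad e_0,\qquad
\sum_{i<p}\ \sum_{j<q(i)}e_{\hat q(i)+j}.
\]
These are the sums of the first $p+q$, $1$ and $\hat q(p)$ of the $e_i$. By the
side condition of the rule, each is at most $\sum_{i<r}e_i$, as required.

\smallskip\noindent\emph{Case $\rn P_!$.}
Each $v_j$ reduces to a box $\tup{u_j}$, say in $k_j$ steps. The program of the
conclusion reduces in $n+\sum_jk_j$ steps to $\tup{t'}$, where
$t'=t[\vec u/\vec z\,']$. For $i<p(\eta)$, the environment
$\eta_i=\eta[x\mapsto i]$ satisfies $\cC\cup\{x<p\}$, and hence $\cD$. So the
cost of the program is
\[
n+\sum_jk_j+\sum_{i<p(\eta)}B_{\eta_i}(t')\ \le\
n+\sum_{i<p(\eta)}\mu(\eta_i)+
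\sum_j\Bigl(k_j+\sum_{i<p(\eta)}(A_j)_{\eta_i}(u_j)\Bigr).
\]
Since $p(\eta)\le q_j(\eta)$, the $j$th bracket is at most the cost of $v_j$.

\smallskip\noindent\emph{Cases $\rn L_{\forall\alpha}$, $\rn L_{\forall x}$,
$\rn R_{\exists x}$.}
The cost of the instance in the premise is one of the values over which the
supremum or infimum is taken. The left rules thus raise the right-hand side of
the inequality, and $\rn R_{\exists x}$ lowers its left-hand side.

\smallskip\noindent\emph{Case $\rn R_{\forall\alpha}$.}
The bound $\mu(\eta)+\Gamma_\eta$ does not depend on $\eta(\alpha)$.

\smallskip\noindent\emph{Cases $\rn R_{\forall x}$, $\rn L_{\exists x}$.}
Let $\eta'=\eta[\vec x\mapsto\vec\imath\,]\models\cD$. Then
$\eta'\models\cC\cup\cD$, and the side formulas have the same costs at $\eta'$
as at $\eta$. Boundedness gives $\vec\imath\le\vec b(\eta)$, so
$\mu(\eta')\le\mu\{\vec b/\vec x\}(\eta)$. For $\rn R_{\forall x}$, apply the
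induction hypothesis at every such $\eta'$. For $\rn L_{\exists x}$, apply it at
an $\eta'$ where the infimum defining the cost of $v$ is attained.
\end{proof}

\subsection{Inputs and Outputs}

\begin{lem}[Inputs]\label{lem:input}
If $|w|\le p(\eta)$, then $(\Wd_p)_\eta(\widehat w)\le2d+1$.
\end{lem}
\begin{proof}
Let $w=c_{i_1}(\cdots(c_{i_l}\varepsilon))$. Interpret $\alpha$ by any family
$F$, and let $G_j$ be the cost function of $\alpha(j)\lin\alpha(j+1)$. Take
arguments $v_1,\dots,v_d,v$ of finite cost, with $v_i\to^{k_i}\tup{u_i}$. Then
$\widehat w\,v_1\cdots v_d\,v$ reduces in $2d+1+\sum_ik_i$ steps to
$s=u_{i_1}(\cdots(u_{i_l}v))$, and
\[
F_{p(\eta)}(s)\le F_l(s)\le F_0(v)+\sum_{j<l}G_j(u_{i_{l-j}})
\le F_0(v)+\sum_{i=1}^d\ \sum_{j<p(\eta)}G_j(u_i).
\]
By~\eqref{eq:step}, the cost of $\widehat w\,v_1\cdots v_d\,v$ exceeds the total
cost of the arguments by at most $2d+1$.
\end{proof}

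\begin{cor}[Polynomial Time Soundness]\label{cor:sound}
Let $\pi$ prove $\Wd_{p_1},\dots,\Wd_{p_n}\vdash_\cC\Wd_q$, with program $t$ and
weight $\mu$. If $\eta\models\cC$ and $|w_j|\le p_j(\eta)$ for all $j$, then
\[
T(t_{\vec w})\le\mu(\eta)+n(2d+1)+d\,q(\eta),
\]
and $f_\pi(\vec w)$ is computed in time polynomial in the values of $\eta$, by
an algorithm independent of $\eta$. In particular, every function represented by
a proof of $\Wd_{x_1},\dots,\Wd_{x_n}\vdash_\emptyset\Wd_q$ is computable in
polynomial time.
\end{cor}
\begin{proof}
Extend $\eta$ to an environment, for instance by giving every atom the constant
family $T$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:input}, the program
$t[\widehat w_1/z_1,\dots,\widehat w_n/z_n]$ has cost at most
$\mu(\eta)+n(2d+1)$ at $\Wd_q$. Instantiate the quantifier of $\Wd_q$ with the
constant family $T$. Since $T(c_iu)=1+T(u)$, the program $c_i$ costs at most $1$
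at each $\alpha(j)\lin\alpha(j+1)$. So each argument $\tup{c_i}$ costs at most
$q(\eta)$, while $\varepsilon$ costs $0$. This proves the inequality, and
Lemmas~\ref{lem:correct} and~\ref{lem:machine} supply the algorithm. For the last
claim, set $\eta(x_j)=|w_j|$ and all other variables to $0$.
\end{proof}

The same argument applies when the arguments and the result range over
different word algebras, each occurrence of $d$ being read accordingly.

\section{Compositional Embeddings}\label{sec:emb}

An embedding is \emph{weakly compositional}~\cite{DLH} if the skeleton of the
translation of a derivation is assembled from those of its premises in a way
determined by the last rule. The two constructions below are essentially those
of~\cite{DLH}. We state the induction hypotheses for all constraint sets and all
bounds at once, which removes the need for strengthening, monotonicity and
substitution lemmas on proofs. Wherever a bound may need to be enlarged, we cut
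with an instance of $\rn A$, whether or not the two bounds differ. The skeletons
are then independent of the bounds, and weak compositionality can be read off
the constructions.

\subsection{Embedding \LFPL}
The types of the core \LFPL\ considered in~\cite{DLH} are built from $\diamond$
and $\nat$ with $\otimes$ and $\lin$. Its rules are the axiom, weakening, the
affine introduction and elimination rules for the two connectives, a successor
$\diamond,\nat\vdash\nat$, and iteration, which infers $\vdash\nat\lin A$ from
$\diamond\vdash A\lin A$ and $\vdash A$. Numbers denote Church numerals, and the
diamond supplied by iteration is the polymorphic identity. Fix a variable $b$
and put
\begin{align*}
[\diamond]_p&=\exists(){:}\{1\le p\}.\forall\alpha.\alpha\lin\alpha,&
[A\otimes B]_p&=\exists(x,y){:}\{x+y\le p\}.[A]_x\otimes[B]_y,\\
[\nat]_p&=\Nat_p,&
[A\lin B]_p&=\forall x{:}\{x+p\le b\}.[A]_x\lin[B]_{p+x}.
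\end{align*}
By induction on $A$, the variables of $p$ other than $b$ occur only positively
in $[A]_p$, and $\cC\models p\le q$ implies $[A]_p\sqsubseteq_\cC[A]_q$.

\begin{thm}\label{thm:lfpl}
Let $A_1,\dots,A_n\vdash B$ be derived in \LFPL. Whenever
$\cC\models\sum_la_l\le r\le b$, there is a proof of
$[A_1]_{a_1},\dots,[A_n]_{a_n}\vdash_\cC[B]_r$ with the same denotation. The
translation is weakly compositional.
\end{thm}
\begin{proof}
We use induction on the derivation. The axiom and weakening become $\rn A$ and
$\rn W$. For the successor, $\rn L_{\exists x}$ on the diamond adds the
constraint $1\le a_1$, under which the bound $a_2+1$ of Lemma~\ref{lem:prog}(1)
is at most $r$. For $\lin$-introduction, translate the premise under
$\cC\cup\{x+r\le b\}$, with bound $x$ for the new hypothesis and $r+x$ for the
conclusion. Then apply $\rn R_\lin$ and $\rn R_{\forall x}$.

In the three rules that split the context, let $p$ and $q$ be the sums of the
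bounds of the two parts, so that $\cC\models p+q\le r\le b$. For
$\lin$-elimination, obtain $[A\lin B]_p$ and $[A]_q$, instantiate $x$ with $q$,
apply, and enlarge $p+q$ to $r$. For $\otimes$-introduction, obtain
$[A]_p\otimes[B]_q$ and use $\rn R_{\exists x}$. For $\otimes$-elimination,
obtain $[A\otimes B]_p$. Translate the other premise under
$\cC\cup\{x+y\le p\}$, with bounds $x,y$ for $A,B$, and use $\rn L_\otimes$,
$\rn L_{\exists x}$ and cut.

For iteration, work under $\cC\cup\{x+r\le b\}$ and apply
Lemma~\ref{lem:prog}(2) to $[A]_y$. The second premise gives $[A]_0$. Under the
further constraint $y<x$ we have $y+1\le b$. The identity proves $[\diamond]_1$,
so the first premise gives $[A\lin A]_1$, whose instance at $y$ is the step.
This yields $\Nat_x\vdash[A]_x$. Enlarge $x$ to $r+x$ on the right, and apply
$\rn R_\lin$ and $\rn R_{\forall x}$.
\end{proof}

The statement in~\cite{DLH} is the case $a_l=x_l$, $r=\sum_lx_l$,
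$\cC=\{r\le b,\,1\le b\}$.

\subsection{Embedding \RRW}
In \RRW, the arguments and the result of a function carry natural numbers
called \emph{tiers}. The initial functions are $\varepsilon$, at any tier, and
the constructors and projections, whose result has the tier of the argument
used. Further functions are formed by composition with matching tiers, and by
the schemes
\[
g(\vec w,\varepsilon)=f_0(\vec w),\qquad
g(\vec w,c_kw')=
\begin{cases}
f_k(\vec w,g(\vec w,w'),w')&\text{(recursion)},\\
f_k(\vec w,w')&\text{(conditional)}.
\end{cases}
\]
Here $g$ and the $f_k$ have the same result tier, and $w'$ has the tier of the
last argument of $g$. In a recursion, that tier must exceed the result tier.

\begin{thm}\label{thm:rrw}
Let $f$ be defined in \RRW\ with argument tiers $i_1,\dots,i_n$ and result tier
$i$. There is a polynomial $Q$ with natural coefficients such that, whenever
\[
\cC\models a_l\le h\ \text{ for all $l$ with }i_l>i,\qquad
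\cC\models a_l\le s\ \text{ for all $l$ with }i_l=i,
\]
some proof of $\Wd_{a_1},\dots,\Wd_{a_n}\vdash_\cC\Wd_{Q(h)+s}$ represents $f$.
The translation is weakly compositional.
\end{thm}
\begin{proof}
We use induction on the definition of $f$, copying arguments by
Lemma~\ref{lem:prog}(3) and discarding them by $\rn W$. For the initial
functions, $Q=1$ works. In the other cases let $R$ be the sum of the polynomials
of the premises. By enlargement, $R$ serves for each premise.

\emph{Composition.} Put $h'=R(h)+h$ and $s'=R(h)+s$. An inner function with
result tier $i$ has output bound $s'$. One with result tier above $i$ has output
bound $h'$, by the induction hypothesis with $h$ in both roles. One with result
tier below $i$ has some output bound, obtained with $\sum_la_l$ in both roles,
and its value is irrelevant. The outer function, taken with $h'$ and $s'$, has
output bound $R(h')+s'=R(R(h)+h)+R(h)+s$.

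\emph{Recursion.} Here $\cC\models a_n\le h$. For a fresh $y$, put
$r(y)=(y+1)R(h)+s$ and apply Lemma~\ref{lem:prog}(2) to
\[
A(y)=\Wd_{a_1}\otimes\cdots\otimes\Wd_{a_{n-1}}\otimes\Wd_{r(y)}\otimes\Wd_y .
\]
The state holds the parameters $\vec w$, the value $f(\vec w,w')$, and the word
$w'$ read so far. The initial state is provided by $f_0$ and $\varepsilon$.
Under $y<a_n$, the induction hypothesis applies to $f_k$ with $h$ and $r(y)$,
and gives the bound $R(h)+r(y)=r(y+1)$. Applying $c_k$ to the last component
completes the step. The result has bound $r(a_n)\le(h+1)R(h)+s$.

\emph{Conditional.} Use the same iteration with the constant bound
$r(y)=R(h)+s$, discarding the previous value at each step. Since $y<a_n$, the
bound $y$ satisfies whichever of the two conditions $a_n$ does. So the induction
hypothesis applies to $f_k$ with $h$ and $s$, and $Q=R$.
\end{proof}

The statement in~\cite{DLH} is the case $a_l=x_l$, $h=\sum_{i_l>i}x_l$, $s=x$,
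$\cC=\{x_l\le x:i_l=i\}$. One may also take $\cC=\emptyset$ and
$h=s=\sum_lx_l$. By Leivant's theorem that \RRW\ defines every polynomial time
function on binary words~\cite{Lei}, all such functions are then representable
in \QBAL. This is the converse of Corollary~\ref{cor:sound}.

\section{Conclusions}

Polynomial time soundness of \QBAL\ follows from one inequality, proved by
induction on derivations and then applied with running time as the
interpretation of the output type. The proof also locates the role of
boundedness. The values of quantified variables are never enumerated or stored.
Their bounds are needed only to remove those variables from the weight, in rules
$\rn R_{\forall x}$ and $\rn L_{\exists x}$.

\end{document}
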